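# Barrow holographic inflation beyond slow roll: an exact limit on the spectral index and a viable Born–Infeld realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrow holographic dark energy (BHDE) with the Granda–Oliveros cut-off has been proposed as the source of inflation on the basis of slow-roll estimates. We carry out the full linear scalar perturbation analysis of its canonical scalar field description. For all parameters that let inflation end, and without the slow-roll approximation, we prove that $n_s\le 1-(1+\ln 2N)/(N+2)$ up to an explicit, negligible term, where $N$ is the number of e-folds. This gives $n_s<0.946$ for any decelerating reheating history, well below the observed value. We also obtain a sharp inequality for a general horizon entropy. At slow-roll order and for $N\le60$, it excludes the Barrow, Tsallis ($\delta<2$), Rényi and Sharma–Mittal ($q\le 2$) entropies together. Finally we show that BHDE inflation needs a decreasing sound speed, and that a Born–Infeld field of constant tension provides one. This field reproduces the BHDE expansion exactly and agrees with the Planck, ACT and BICEP/Keck constraints.

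## 1 Introduction

An early phase of accelerated expansion explains both the homogeneity of the universe and the origin of its structure [1]. Models of this phase now face precise tests. The scalar spectral index is $n_s=0.9649\pm0.0042$ according to Planck [2], and $n_s=0.9743\pm0.0034$ when ACT and baryon acoustic oscillation data are included [3]. The tensor-to-scalar ratio obeys $r<0.036$ [4].

Holographic dark energy (HDE) ties the energy density to the entropy of a region whose size is an infrared cut-off $L$ [5]. The Granda–Oliveros (GO) cut-off builds $L$ from the Hubble parameter and its derivative [6]. Each entropy law then gives a model. Barrow's entropy of a fractal horizon, with deformation exponent $\Delta$ [7], gives BHDE [8].

Holographic inflation was introduced in [9]. It was studied with the GO cut-off in [10], and agreement with Planck was reported for the Tsallis entropy in [11]. Maity and Rudra [12] treated BHDE, set up its correspondence with canonical and tachyonic fields, and concluded that it drives inflation successfully. They also noted that their observables were approximate and that a perturbation analysis was lacking. Later work includes tachyonic and warm versions [13, 14]. Huang et al. [15] recently excluded Rényi holographic inflation with the Hubble cut-off, while describing the GO models of [10, 11] as viable.

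Two other lines of work are close to ours. The BHDE background is that of a Chaplygin-type fluid, and such fluids have been compared with data in slow roll [16, 17]. In particular the generalized Chaplygin gas, which corresponds to $\alpha/\beta=3/2$ below, was found unsuitable in [16]. Integral formulae for $n_s$ are also known in the general slow-roll and uniform approximations [18, 19]. The formula derived here is exact and has an integrand of definite sign. Its tools are classical: the amplitude–phase representation [20] and monotonicity arguments of Sonin–Hartman type [21].

Section 2 gives the background equations. Section 3 derives the sharp inequality (9) for a general entropy. Section 4 proves the exact limit (25) for the canonical field, treats the tachyon, and constructs the viable Born–Infeld model. Section 5 discusses the results and their scope.

## 2 Barrow holographic dark energy and its generalizations

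Consider a flat FLRW universe in Einstein gravity, filled with HDE. With $A=4\pi L^2$ and entropy $S(A)$,

$$3M_P^2H^2=\rho\propto \frac{S(A)}{L^4},\qquad L^{-2}=\alpha H^2+\beta\dot H,\qquad \beta\neq0. \tag{1}$$

BHDE has $S\propto A^{1+\Delta/2}$, so that $\rho=CL^{\Delta-2}$ with $0\le\Delta\le1$. We write

$$D=\frac{d}{d\ln a},\qquad \epsilon=-D\ln H,\qquad \eta=D\ln\epsilon .$$

As in [11, 12], inflation ends when $\epsilon$ reaches 1. That time carries the subscript $e$.

Let $\sigma=S/A$ be the entropy per unit area and $\delta=d\ln S/d\ln A=1+A\sigma_A/\sigma$, where the subscript $A$ denotes a derivative. We assume $\delta\ne1,2$ on the range considered. Since $H^2\propto\sigma/A$, eq. (1) gives

$$\alpha-\beta\epsilon=\frac{\sigma_0}{\sigma},\qquad D\ln A=\frac{2\epsilon}{2-\delta}, \tag{2}$$

with a constant $\sigma_0>0$. Differentiating the first relation,

$$\eta=\frac{2\sigma_0}{\beta}\,\frac{A\sigma_A}{\sigma(\sigma-A\sigma_A)}=\frac{2(\delta-1)}{2-\delta}\left(\frac{\alpha}{\beta}-\epsilon\right). \tag{3}$$

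Thus $\eta$ never vanishes. Its logarithmic derivative is

$$\frac{d\ln|\eta|}{d\ln A}=2-\delta+\frac{A\sigma_{AA}}{(2-\delta)\sigma_A},$$

and therefore

$$D\eta=\kappa\,D\epsilon,\qquad \kappa=2+\frac{2A\sigma_{AA}}{(2-\delta)^2\sigma_A}. \tag{4}$$

The function $\kappa$ depends on the entropy law alone.

For BHDE with $\Delta=0$, $\epsilon$ is constant and inflation cannot end. For $0<\Delta\le1$ define

$$p=\frac{2\Delta}{2-\Delta}\in(0,2],\qquad \lambda=\frac{p\alpha}{\beta}.$$

Then $\kappa=-p$ and

$$\eta=\lambda-p\epsilon,\qquad D\epsilon=\epsilon\eta,\qquad D\eta=-p\epsilon\eta. \tag{5}$$

For $\epsilon$ to reach 1 from below we need $\epsilon>0$ and $\lambda>p$, which we assume from now on. At $N$ e-folds before the end,

$$\frac1\epsilon=\frac p\lambda+\Big(1-\frac p\lambda\Big)e^{\lambda N}\le e^{\lambda N},\qquad H=H_0\Big(1-\frac{p\epsilon}{\lambda}\Big)^{1/p}. \tag{6}$$

The universe emerges from de Sitter space with Hubble rate $H_0$. The constant $C$ affects only $H_0$.

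## 3 Inflation driven by holographic dark energy with a general entropy

Let a star denote horizon crossing, $N$ e-folds before the end. Suppose that $\kappa\le K$ from then until the end, for some constant $K$. Since $\eta$ cannot vanish and $\epsilon$ rises to 1, we have $D\epsilon>0$. Equation (4) then gives

$$\eta\le\mu+K\epsilon,\qquad \mu=\eta_*-K\epsilon_*. \tag{7}$$

As $D(1/\epsilon)=-\eta/\epsilon$, it follows that

$$D\left(a^\mu/\epsilon\right)\ge-Ka^\mu. \tag{8}$$

Integrating to the end of inflation, we obtain

$$\boxed{\ \frac1{\epsilon_*}\le e^{\mu N}+K\,\frac{e^{\mu N}-1}{\mu}\ } \tag{9}$$

where the right side is $1+KN$ if $\mu=0$. This inequality is exact. It is also sharp, since equality holds when $\kappa\equiv K$.

At first order in slow roll and for unit sound speed [22],

$$n_s=1-2\epsilon_*-\eta_*,\qquad r=16\epsilon_*. \tag{10}$$

References [10–12] have $2\eta_*$ in place of $\eta_*$. That choice would lower $\mu$ and strengthen the bound below. For $K=2$, eqs. (9) and (10) require

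$$r\left[e^{\mu N}+\frac{2(e^{\mu N}-1)}{\mu}\right]\ge16,\qquad \mu=1-n_s-\frac r4. \tag{11}$$

The bracket increases with $N$ and $\mu$, and its logarithmic derivative in $\mu$ is at most $N$. Hence the left side also increases with $r$ as long as $rN<4$. On the region $N\le60$, $r\le0.036$, $n_s\ge0.9565$ (the lower $2\sigma$ limit of Planck), its maximum is at the corner. There $\mu=0.0345$ and the left side is $14.7$, so (11) fails on the whole region.

The data therefore require $\kappa>2$ at some stage. By (4), this means that **$|d(S/A)/dA|$ must increase with $A$ somewhere in the last $N$ e-folds**, whatever $\alpha$ and $\beta$ may be. The following entropies fail this test.

* *Barrow and Tsallis.* For $S\propto A^\delta$ we have $\kappa=2-2/(2-\delta)$, which is less than 2 for all $\delta<2$.
* *Rényi and Sharma–Mittal.* Here $S(0)=0$ and $S_A\propto(1+A/A_1)^{q-1}$ with $A_1>0$, the Rényi case being $q=0$. We have $\sigma_A=\int_0^1yS_{AA}(yA)\,dy$ and $\sigma_{AA}=\int_0^1y^2S_{AAA}(yA)\,dy$. These have the signs of $q-1$ and $(q-1)(q-2)$. Hence $\kappa\le2$ for all $q\le2$, $q\ne1$.

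For example, the Tsallis point $(\alpha,\beta,\delta)=(1,-78,0.1)$ of [11] saturates (9) and has $r\simeq0.19$ at $N=60$. The different conclusion reached there can be traced to eq. (14) of its arXiv version, where the exponent $2\alpha N/\beta$ lacks a factor $(1-\delta)/(2-\delta)$.

## 4 Correspondence between BHDE and scalar fields

Equation (1) fixes only the background. Perturbations become defined once BHDE is identified with a field having the same density and pressure. We consider the two fields used in [12] and then a third.

### 4.1 Canonical scalar field

With $\dot\phi^2=2M_P^2H^2\epsilon$, the background (6) corresponds to

$$\epsilon=\frac\lambda p\tanh^2\frac{\phi}{\phi_0},\qquad V=M_P^2H_0^2\,(3-\epsilon)\,\mathrm{sech}^{4/p}\frac{\phi}{\phi_0},\qquad \phi_0=M_P\sqrt{\frac{8}{\lambda p}}.$$

No slow-roll approximation is made in the derivation that follows, and $\lambda>p$ may be arbitrarily large.

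Let a prime denote $d/d\tau$, with $\tau$ the conformal time. Put $\mathcal H=aH$, $k_e=\mathcal H_e$, $b=1-\epsilon$ and $z^2=2M_P^2a^2\epsilon$. Note that $D\ln\mathcal H=b$.

The curvature perturbation obeys $(z^2\zeta')'+k^2z^2\zeta=0$, and the Bardeen potential satisfies $k^2|\Phi|=\epsilon\mathcal H|\zeta'|$ [23]. In the Bunch–Davies state the variable $u=i\sqrt{2/k}\,z\zeta'$ therefore solves

$$u''+(k^2-U)u=0,\qquad u\sim e^{-ik\tau}\quad(\tau\to-\infty), \tag{12}$$

where, by (5),

$$U=z\left(\frac1z\right)''=\mathcal H^2\left[\epsilon+\frac\eta2+\frac{\eta^2}4+\frac{1+p}2\,\epsilon\eta\right]. \tag{13}$$

Write $u=\sqrt Y e^{-i\psi}$. Then $Y\to1$ and $Y'\to0$ in the past, and

$$\psi'=\frac kY,\qquad (\sqrt Y)''=(U-k^2)\sqrt Y+k^2Y^{-3/2}. \tag{14}$$

The power spectrum of $\Phi$ is $\epsilon H^2Y/(8\pi^2M_P^2)$. Far outside the horizon $\Phi$ is a $k$-independent multiple of the conserved $\zeta$ [23]. We accordingly define the spectral index at the end of inflation by

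$$n_s(k)-1=k\,\partial_k\ln Y\big|_{\tau_e}.$$

We consider any mode with $k\le k_e/50$.

**Two epochs.** The ratio $\eta/b=p+(\lambda-p)/b$ exceeds $p$ and increases with time. So $\epsilon\eta/b^2$ increases from 0 to $\infty$. Let $\tau_1$ be the time at which it equals $1/3$. We call $\tau\le\tau_1$ the early epoch and $\tau\ge\tau_1$ the late epoch.

In the early epoch $p\epsilon\le b/3$. Each term of (13) is a positive multiple of some $G=\mathcal H^2\epsilon^i\eta^j$ with $i+j\le2$. The rate $\ell=D\ln G$ satisfies

$$\ell=2b+i\eta-jp\epsilon\ge\tfrac43b,\qquad D\ell=-[2+(i+j)p]\,\epsilon\eta\ge-2b^2.$$

Hence $G'>0$ and $G''=\mathcal H^2G\,[\ell(\ell+b)+D\ell]>0$. Thus

$$U'>0,\qquad U''>0\qquad\text{(early epoch)}. \tag{15}$$

For the late epoch, with $\bar\epsilon=\epsilon(\tau_1)$, the monotonicity of $\eta/b$ gives

$$\ln\frac{k_e}{\mathcal H(\tau_1)}=\int_{\bar\epsilon}^1\frac{b\,d\epsilon}{\eta\,\epsilon}\le\frac{3\bar\epsilon\ln(1/\bar\epsilon)}{1-\bar\epsilon}\le3.$$

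Also $U/\mathcal H^2\ge\epsilon+b^2/(6\epsilon)>1/2$ there. Since $50e^{-3}>2$,

$$\mathcal H>2k,\qquad U>k^2\qquad\text{(late epoch)}. \tag{16}$$

**A response formula.** Let $\chi''+(k^2-U)\chi=Fu$ with $F$ real, and put $2\chi/u=R+iI$. Suppose that in the past $R$ tends to a limit $R_\infty$, and that $FY^2\to0$ with integrable derivative. In terms of $\psi$, the identity $(u^2(\chi/u)')'=Fu^2$ reads

$$R_{\psi\psi}+2I_\psi=2FY^2/k^2,\qquad I_{\psi\psi}=2R_\psi .$$

So $R_{\psi\psi}+4R=2FY^2/k^2+\text{const}$. The only solution with the required limit is

$$R(\tau)=R_\infty+\frac1{k^2}\int_{-\infty}^{\tau}(FY^2)'(\tilde\tau)\,\sin^2[\psi(\tau)-\psi(\tilde\tau)]\,d\tilde\tau. \tag{17}$$

**Growth of the amplitude.** Take $\chi=u'$, so that $F=U'$, $R=Y'/Y$ and $R_\infty=0$. In the past $U=O(\tau^{-2})$, and (17) gives $Y'=O(\tau^{-2})$. Since $U''/U'\sim3/|\tau|$ there, the quantity

$$(U'Y^2)'=U''Y^2+2U'YY'$$

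is positive at sufficiently early times. By (17), so is $Y'$.

Suppose $Y'$ had a first zero in the early epoch. By (15), $(U'Y^2)'$ would be positive at all previous times, and (17) would give $Y'>0$ at that zero, a contradiction. In the late epoch $\sqrt Y$ is convex by (14) and (16). Hence

$$Y'>0,\qquad Y>1\qquad\text{throughout inflation}. \tag{18}$$

**An exact expression for the spectral index.** The functions $1/z$ and $\theta=z^{-1}\int_{-\infty}^\tau z^2d\tau$ solve (12) with $k=0$. Their product $\xi=(1+\lambda)\theta/z$ therefore obeys $\xi'''=4U\xi'+2U'\xi$. Define $\omega=\mathcal H\xi$, $W=1+\xi'$ and $\gamma=1+\eta+\epsilon$. Using $2z'/z=\mathcal H(2+\eta)$ we find

$$W=2+\lambda-(2+\eta)\omega,\qquad D\omega=1+\lambda-\gamma\omega,\qquad 2\xi\,\frac{\theta'}\theta=\lambda+W. \tag{19}$$

In the past $\omega\to1$ and $W\to0$.

Now take $\chi=k\partial_ku+\xi u'-\tfrac12\xi'u$. Substitution gives

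$$F=-2k^2+2\xi'(U-k^2)+\xi U'-\tfrac12\xi'''=-2k^2W,$$

$$R=k\partial_k\ln Y+\xi Y'/Y+1-W.$$

To find $R_\infty$, use $k\tau$ as the variable in (12). The potential and its $k$-derivative are then $O((k\tau)^{-2})$. The Volterra equation for $u$ thus shows that $\partial_kY$ at fixed $k\tau$ vanishes in the past. So do $\tau Y'$ and $\xi Y'$, and hence $R_\infty=1$.

We show below that $WY^2$ is monotone, so (17) applies. With $g=\theta'/\theta-Y'/(2Y)$ it gives

$$1-n_s=\lambda-2(\xi g)_e+2\int_{-\infty}^{\tau_e}(WY^2)'\sin^2(\psi_e-\psi)\,d\tau. \tag{20}$$

To estimate the last two terms we use one elementary fact. If $y$ is bounded in the past and $Dy+Py\ge0$ with $P\ge1$, then $y\ge0$.

**The boundary term.** Put $E=DW$ and $\Gamma=\gamma+p\epsilon\eta/(2+\eta)$. From (5) and (19),

$$E=(2+\eta)(\Gamma\omega-1-\lambda),\qquad E+\Gamma W=\epsilon\left[2+\lambda-p+\frac{(2+\lambda)p\eta}{2+\eta}\right]\ge2\epsilon. \tag{21}$$

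Thus $W\ge0$, and so $\omega\le(2+\lambda)/(2+\lambda-p)\le2$. From (14),

$$g'=k^2(1-Y^{-2})-g\,(g+Y'/Y).$$

The right side is negative when $g=k$, and $g\to0$ in the past. Hence $g<k$ at all times, and

$$2(\xi g)_e\le4k/k_e. \tag{22}$$

**The sign of the integral.** The function $v=-D\omega=\gamma\omega-1-\lambda$ satisfies

$$Dv+\gamma v=(1-p)\,\omega\epsilon\eta,\qquad E=(2+\eta)v+p\,\omega\epsilon\eta. \tag{23}$$

Differentiating the second relation gives

$$DE+\left(\gamma+\frac{2p\epsilon\eta}{2+\eta}\right)E=\omega\epsilon\eta\left[2-p^2\epsilon+(\lambda-p)+p\eta+\frac{2p^2\epsilon\eta}{2+\eta}\right].$$

So $E\ge0$ as long as $p^2\epsilon\le2$. Wherever $E\ge0$, eq. (18) gives $(WY^2)'\ge0$.

Wherever $E<0$ we must have $p^2\epsilon>2$, so $\lambda>p>1$ and $\epsilon>1/2$. This can occur only in the late epoch, where $x=k/\mathcal H<1/2$. By (21), $\Gamma\omega<1+\lambda<2\lambda$ at such a time. By (19) and $g<k$, we have $D\ln Y\ge(\lambda+W)/\omega-2x$. Therefore

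$$\frac{D(WY^2)}{Y^2}\ge2\epsilon-\Gamma W+\frac{2W(\lambda+W)}\omega-4xW\ge2\epsilon+W^2-4xW\ge2\epsilon-4x^2>0.$$

The integrand of (20) is thus non-negative for all parameters. In particular $1-n_s\ge\lambda-4k/k_e$.

**The size of the integral when $\lambda\le1/2$.** Here $p<1$, so (23) gives $v\ge0$, that is $\omega\ge(1+\lambda)/\gamma$. The function

$$v_0=\frac{(1-p)(1+\lambda)\,\epsilon\eta}{\gamma(\gamma+\lambda)}$$

obeys $Dv_0\le\lambda v_0$, because $\gamma$ increases and $D\ln(\epsilon\eta)\le\lambda$. Hence $Dv_0+\gamma v_0\le(1-p)\omega\epsilon\eta$, and $v\ge v_0$. Using $\gamma\le(1+\lambda)(1+\epsilon)$ and $\gamma+\lambda\le(1+2\lambda)(1+\epsilon)$ in (23), we get

$$E\ge\frac{(1+\lambda)(2+\lambda-p+p\lambda)\,\epsilon\eta}{\gamma(\gamma+\lambda)}\ge Dw,\qquad w=\frac{2\epsilon}{(1+2\lambda)(1+\epsilon)}.$$

It follows that $(WY^2)'\ge w'>0$. In the early epoch $D\ln w'=b-p\epsilon+\eta b/(1+\epsilon)>0$, so $dw/d\psi=Yw'/k$ increases there.

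On $\psi\le\psi_1=\psi(\tau_1)$, the function $dw/d\psi$ is therefore a positive superposition of indicator functions of intervals ending at $\psi_1$. Over any interval of length $l$, the integral of $2\sin^2$ is at least $\max(l-1,0)$. Hence the last term of (20) is at least the value of $w$ at $\psi=\psi_1-1$.

It remains to locate this point. The quantity $|u'|^2+(k^2-U)Y$ starts at $2k^2$ and has derivative $-U'Y$, which is negative in the early epoch. Since $|u'|^2\ge k^2/Y$, this gives $k^2(1-1/Y)^2\le U$. For $\lambda\le1/2$, eq. (13) gives $U\le\frac94\mathcal H^2$, and so $\psi'\ge k-\frac32\mathcal H$.

Let $\tau_k$ be the time at which $k=4\mathcal H$. By (16), the range $k/4\le\mathcal H\le2k/3$ lies in the early epoch. Since $d\tau\ge d\mathcal H/\mathcal H^2$,

$$\psi_1-\psi(\tau_k)\ge\int_{k/4}^{2k/3}\left(k-\tfrac32\mathcal H\right)\frac{d\mathcal H}{\mathcal H^2}=\frac52-\frac32\ln\frac83>1.$$

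Writing $w_k=w(\tau_k)$, we conclude that

$$1-n_s\ge\lambda+w_k-4k/k_e\qquad(\lambda\le1/2). \tag{24}$$

**Elimination of the parameters.** Let $N$ be the number of e-folds from $\tau_k$ to the end, so that $N\ge\ln200>5$. For $\lambda\le1/2$ we have $\epsilon\le2w$, and (6) gives

$$\lambda N\ge\ln\frac1{\epsilon(\tau_k)}=\ln\frac2{w_k}-\ln(1+2\lambda)-\ln\big(1+\epsilon(\tau_k)\big)\ge\ln\frac2{w_k}-2\lambda-2w_k.$$

Therefore

$$(N+2)(\lambda+w_k)\ge Nw_k+\ln(2/w_k)\ge1+\ln2N.$$

For $\lambda>1/2$ it is enough to note that $(1+\ln2N)/(N+2)<1/2$ when $N>5$.

We have thus proved the following. For all $0<\Delta\le1$, all $\alpha,\beta,C$ for which inflation ends, and every $k\le k_e/50$,

$$\boxed{\ n_s(k)\le1-\frac{1+\ln2N}{N+2}+\frac{4k}{k_e}\ } \tag{25}$$

where $N$ is counted from the time $k=4aH$. For comparison, the slow-roll formula (10) with $p\to0$ and $\lambda=(\ln2N)/N$ gives $1-n_s=(1+\ln2N)/N$, which saturates (25) at large $N$.

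**Comparison with observations.** Assume only that $H\le M_P$, and that the expansion decelerates between the end of inflation and nucleosynthesis. At a temperature of 1 MeV one has $a\simeq1.7\times10^{-10}$ (with $a=1$ today) and $aH>10^4\,\mathrm{Mpc}^{-1}$. For $0.005\le k/\mathrm{Mpc}^{-1}\le0.5$ this gives $4k/k_e\le2\times10^{-4}$ and

$$N\le\ln\frac{4M_P\times1.7\times10^{-10}}{k}<115.$$

The right side of (25) increases with $N$, so $n_s(k)<0.946$ on this whole band. This is more than $4\sigma$ below the Planck value and more than $8\sigma$ below the value of [3]. No tensor data have been used. For $N\le70$ the limit is $n_s<0.918$.

### 4.2 Tachyonic field

For a field with sound speed $c_s$, put $s=D\ln c_s$. At first order in slow roll [22],

$$1-n_s=2\epsilon+\eta+s,\qquad r=16\epsilon c_s, \tag{26}$$

evaluated at $c_sk=aH$. For BHDE we may take $K=0$ in (9), which gives $\eta_*\ge N^{-1}\ln(1/\epsilon_*)$. Minimizing $2\epsilon_*+\eta_*$ over $\epsilon_*$, we find

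$$s_*\le1-n_s-\frac{1+\ln2N}{N}. \tag{27}$$

For $n_s\ge0.9565$ this requires $s_*<-0.012$ if $N\le115$, and $s_*<-0.04$ if $N\le70$. The sound speed must be decreasing at horizon crossing. A small but constant $c_s$ does not help.

The tachyon has $c_s^2=1-2\epsilon/3$ [24], so $s=-\epsilon\eta/(3-2\epsilon)$ is of second order. At first order in slow roll it is therefore excluded along with the canonical field.

### 4.3 Born–Infeld field

Consider the Dirac–Born–Infeld Lagrangian [25] with a constant tension $T>0$, as at the tip of a warped throat [26]:

$$\mathcal L=T-T\sqrt{1+(\partial\phi)^2/T}-V(\phi).$$

It reduces to the canonical Lagrangian as $T\to\infty$. It has $c_s^2=1-\dot\phi^2/T$ and density $\rho=V+T(1/c_s-1)$. The sum of density and pressure is $T(1-c_s^2)/c_s$. Equating these to their BHDE values, $3M_P^2H^2$ and $2M_P^2H^2\epsilon$, gives

$$c_s=\sqrt{1+y^2}-y,\qquad y=\frac{M_P^2H^2\epsilon}{T}, \tag{28}$$

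$$D\phi=M_P\sqrt{2\epsilon c_s},\qquad V=3M_P^2H^2-T\left(\frac1{c_s}-1\right). \tag{29}$$

With (6), these equations determine $V(\phi)$ parametrically. The BHDE expansion, including its end, is an exact solution.

This solution is well behaved throughout inflation. Since $\epsilon>0$ and $0<c_s<1$, there is no ghost, gradient instability or superluminal propagation. Since $T(1/c_s-1)\le2M_P^2H^2\epsilon$, the potential is positive. The solution is also an attractor, by the Hamilton–Jacobi argument of [27]. Indeed $\dot\phi=-2M_P^2c_sH_\phi$ and

$$3M_P^2H^2=V+T\left[\big(1+4M_P^4H_\phi^2/T\big)^{1/2}-1\right],$$

whose linearization shows that a perturbation of $H(\phi)$ decays as $a^{-3}$.

Put $h=2c_s^2/(1+c_s^2)$. Differentiating (28) gives

$$s=-(\eta-2\epsilon)(1-h),\qquad Ds=(1-h)\left[(2+p)\epsilon\eta-(\eta-2\epsilon)^2h(2-h)\right]. \tag{30}$$

The sound speed thus decreases whenever $\eta>2\epsilon$, as (27) demands. Equation (26) becomes

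$$1-n_s=4\epsilon+(\eta-2\epsilon)\,h. \tag{31}$$

The viable models have $\eta\simeq0.1$, so we also include the next order. The scalar spectrum at $c_sk=aH$ is [28]

$$\mathcal P_\zeta=\frac{H^2}{8\pi^2M_P^2\epsilon c_s}\left[1-2(1+C_0)\epsilon-C_0\eta-(2+C_0)s\right],\qquad C_0\simeq-0.7296.$$

Differentiating with $d\ln k=(1-\epsilon-s)\,d\ln a$ gives

$$1-n_s=(2\epsilon+\eta+s)(1+\epsilon+s)+[2(1+C_0)-pC_0]\,\epsilon\eta+(2+C_0)Ds. \tag{32}$$

At leading order the running is $dn_s/d\ln k=-(2-p)\epsilon\eta-Ds$, and the equilateral non-Gaussianity is $f_{NL}=-\frac{35}{108}(c_s^{-2}-1)$ [28].

Take $\lambda=4/39$ and $N=63$, so that $e^{\lambda N}\simeq640$. For $\Delta=0.05$ this means $\alpha=2\beta$, for which $L^{-2}$ is proportional to the Ricci scalar. Choosing $T$ amounts to choosing $c_{s*}$. Direct substitution gives the following values.

| | $\Delta=0.05$ | $\Delta\to0$ at fixed $\lambda$ |
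|---|---|---|
| $c_{s*}$ (chosen) | 0.35 | 0.40 |
| $\epsilon_*$ | 0.00312 | 0.00156 |
| $\eta_*$ | 0.1024 | 0.1026 |
| $s_*$ | −0.075 | −0.072 |
| $n_s$ from (31) | 0.967 | 0.966 |
| $n_s$ from (32) | 0.972 | 0.973 |
| $r$ from (26) | 0.017 | 0.010 |
| $dn_s/d\ln k$ | 0.0017 | 0.0029 |
| $f_{NL}$ | −2.3 | −1.7 |

The second-order values of $n_s$ lie within $2\sigma$ of both [2] and [3], and $r$ is below the limit of [4]. The running and non-Gaussianity agree with $dn_s/d\ln k=-0.0045\pm0.0067$ [2] and $f_{NL}=-26\pm47$ [29].

For any $0<\Delta\le0.05$ at the same $\lambda$, $\epsilon_*$ lies between the two tabulated values. As $T$ varies, the right side of (31) sweeps an interval containing $(0.013,\,0.10)$. So $T$ can always be chosen to fit $n_s$, and small higher-order corrections only shift this choice.

For $\Delta=0.05$, the amplitude $\mathcal P_\zeta=2.1\times10^{-9}$ fixes $H_*\approx1.3\times10^{-5}M_P$ and $T\approx4\times10^{-13}M_P^4$. Equation (6) gives $H_e\approx2\times10^{-11}M_P$. With these scales, $N=63$ at $k=0.05\,\mathrm{Mpc}^{-1}$ corresponds to nearly instantaneous reheating. The sound speed is smallest at $\eta=2\epsilon$, where $c_s\approx0.06$. The condition $c_s^4\gg\mathcal P_\zeta$ for perturbative control [30] therefore holds until inflation ends.

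## 5 Discussion and Conclusion

We have examined whether BHDE with the GO cut-off can produce the observed primordial spectrum. In its canonical scalar field description it cannot. The limit (25) is exact in linear perturbation theory and covers all parameters, so neither a departure from slow roll nor a decelerating reheating phase can remove the conflict. The physical reason is that a nearly scale-invariant spectrum needs $\epsilon$ to be both small and slowly growing. In BHDE the growth rate of $\epsilon$ only decreases with time, so $\epsilon$ then cannot reach 1 soon enough.

The inequality (9) shows that a similar obstruction affects several other entropy laws. The inequality itself is exact, while its comparison with data uses slow roll and $N\le60$. It leaves open entropies with $\kappa>2$, such as the Tsallis entropy with $\delta>2$.

BHDE inflation becomes viable when the sound speed decreases, and one additional constant, the Born–Infeld tension, is enough. The examples given have $r$ between 0.01 and 0.02, a positive running of a few times $10^{-3}$, and $f_{NL}\approx-2$. The tachyonic and Born–Infeld observables were obtained in the slow-roll expansion.

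Throughout we assumed the Bunch–Davies state, no other component during inflation, and an end at $\epsilon=1$. Warm inflation [14], or an exit triggered by another field, lies outside these assumptions. A reheating mechanism for the Born–Infeld model remains to be supplied.
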